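\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\opt}{\mathrm{OPT}}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\poly}{poly}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\by}[2]{\overset{\textup{(#1)}}{#2}}

\title{Accelerating parallel greedy for submodular maximization in matroids:\\
$\widetilde\Theta(1/\sqrt\eps)$ rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

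\begin{abstract}
We study how many adaptive rounds are needed to maximize a monotone submodular function over a matroid. Chekuri and Quanrud computed a fractional $(1-1/e-\eps)$-approximation in $O(\log^2 n/\eps^3)$ rounds of value and span queries. We reduce this to $O(\log^2(n/\eps)/\sqrt\eps)$ rounds, for every matroid and with no smoothness assumption. The solution can be rounded to an independent set without further value queries. The exponent $1/2$ is optimal: $\Omega(1/\sqrt\eps)$ rounds are necessary on partition matroids with $\poly(1/\eps)$ elements.
\end{abstract}

\section{Introduction}

Let $\M=(\N,\I)$ be a matroid on $n$ elements and let $f:2^\N\to\R_{\ge0}$ be a normalized monotone submodular function. We want to approximate $\opt=\max_{I\in\I}f(I)$. The best ratio attainable with polynomially many queries is $1-1/e$ \cite{ccpv,nw}. It is reached by optimizing the multilinear extension $F$ of $f$ over the matroid polytope $P$ and then rounding. (Definitions and standard facts are in Appendix~\ref{app}.)

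Balkanski and Singer \cite{bs} proposed to measure such algorithms by their \textbf{adaptivity}. Queries are issued in rounds of polynomial size, and a query may depend only on the answers from earlier rounds. Three concurrent papers achieved the ratio $1-1/e-\eps$ for matroids with polylogarithmic adaptivity. Chekuri and Quanrud \cite{cq} and Ene, Nguyen and Vladu \cite{env} use $O(\log^2n/\eps^3)$ rounds. Balkanski, Rubinstein and Singer \cite{brs} use $O(\log n\log(k/\eps^3)/\eps^3)$ rounds, where $k$ is the rank. We know of no better published dependence on $\eps$ for general matroids. Li, Liu and Vondr\'ak \cite{llv} showed that some polynomial dependence is unavoidable. For $n=\poly(1/\eps)$ their lower bound is $\widetilde\Omega(\eps^{-1/3})$.

We access $f$ by a value oracle and, following \cite{cq}, we access $\M$ by a \textbf{span oracle}, which decides whether a set spans an element. Adaptivity usually counts only value queries, while \cite{cq} also counts span queries. Our main theorem has a statement for each convention.

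\begin{theorem}\label{thm:main}
Let $\M$ be a matroid, $f$ a monotone submodular function, and $\eps\in(0,1/2)$.
\begin{itemize}
\item There is a randomized algorithm that, in
\[
O\!\left(\frac{\log^2(n/\eps)}{\sqrt\eps}\right)
\]
rounds of $\poly(n/\eps)$ value and span queries, computes an explicit convex combination $x$ of independent sets with $\E F(x)\ge(1-1/e-\eps)\opt$.
\item With no further value queries, one obtains $I\in\I$ with $\E f(I)\ge(1-1/e-\eps)\opt$.
\end{itemize}
\end{theorem}

To show that the exponent cannot be improved, we include the following lower bound.

\begin{theorem}\label{thm:lower}
For every large integer $r$ there are a partition matroid with $O(r^{22})$ elements and a distribution over monotone submodular functions on which every algorithm with fewer than $r$ rounds and at most $2^r$ value queries has expected approximation ratio at most $1-1/e-\Omega(1/r^2)$.
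\end{theorem}

\begin{remark}
We do not determine the optimal logarithmic factors. The convex combination in Theorem~\ref{thm:main} has polynomially many terms, compared to $O(1/\eps)$ in \cite{cq}. As in \cite{cq}, the final rounding for a general matroid queries the matroid sequentially.
\end{remark}

\subsection{Overview of techniques}

Consider a step of length $\eta$ in continuous greedy. The amplification scheme of \cite{bv,cq} compares the gain of the step with the gradient at its \emph{end}. This loses about $\eta^2\opt$ per step and forces $1/\eps$ steps. Comparing with the \emph{average} gradient along the step would remove this loss. But then the direction of the step has to be a best response to its own average gradient, which is a fixed point problem.

To make the fixed point easy to find, we choose the direction by following the perturbed leader. We keep the sum $\theta$ of all past gradients, multiply it by noise of scale $\sigma\approx\eta^2$, and average the resulting maximum weight bases. Over the whole run the noise costs only $\widetilde O(\sigma)\opt$. If gradients changed by an $O(\eta)$ fraction during a step, then the best response would be a contraction, and $\eta\approx\sqrt\eps$ would suffice.

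Submodular functions are not this smooth. The gradient of an element may collapse within a step. In a matroid, the collapse may also create demand for other elements that so far had negligible probability. We deal with both effects by inserting the affected mass \emph{in advance}, before the smooth part of the step. New elements are selected by greedy sampling, and an old element is moved forward gradually as its gradient falls. Some of this mass is later discarded. The point is that advance mass of value $V$ weakens the comparison with $\opt$ by only $\eta V$. For a new element, this is paid for by its distance from the perturbed leader. For an old element, it is paid for by having been inserted before its gradient fell.

Two further devices are needed. Step lengths are random with a polynomial tail, so that a collapse just beyond the end of a step is already visible within the step. Also, discarded mass is kept in the objective with a small probability, so that the gradient stays bounded in terms of $\theta$.

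\subsection{Further discussion and related work}

Several ingredients come from earlier work. Following the perturbed leader is analyzed by Kalai and Vempala \cite{kv}. Solving an implicit step by contraction is the idea behind Nemirovski's prox method \cite{nem}, and acceleration can be viewed as a coupling of greedy steps with regret minimization \cite{ao}. Section~\ref{sec:sample} adapts the greedy sampling of \cite{cq}, including its use of dependent samples. It combines it with filtering as in \cite{kkt}, and with marginal values frozen at insertion as in \cite{ck}. Evaluating the gradient at an upper bound on the future point appears in \cite{env}. The warm start in Section~\ref{sec:warm} is the adaptive sequencing algorithm of \cite{brs}. The lower bound places Nesterov's quadratic chain \cite{nes} in a layered instance in the manner of \cite{llv}, with a planted optimum as in \cite{nw}.

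\paragraph{Organization:} Section~\ref{sec:sample} gives the sampling procedure. Section~\ref{sec:block}, the core of the paper, constructs one step. Section~\ref{sec:iterate} iterates the steps and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Until Section~\ref{sec:est} we assume that every sampled estimate meets its stated tolerance.

\paragraph{Notation:} Inequalities, products, quotients, maxima and minima of vectors are coordinatewise. A map is \emph{antitone} if it reverses inequalities. For a weight function $k$ we write $k(S)=\sum_{p\in S}k(p)$. We delete loops, fix an optimal set $O$, and assume that $\eps$ is below a small absolute constant. We set
\[
\mu=\max_a f(a)\in(0,\opt],\qquad \delta=(\eps/n)^5,\qquad L=\ln(1/\delta).
\]
We work with $G(x)=F(\one-e^{-x})$ for $x\ge0$. Given weights $k$ on some elements of a matroid, $\price_k(p)$ is the largest $\lambda$ such that $p$ is spanned by the \emph{other} elements of weight at least $\lambda$, and is $0$ if there is no such $\lambda$. The \emph{greedy base} scans the weighted elements by decreasing weight, breaking ties in a fixed order.

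\section{Greedy sampling with keys}\label{sec:sample}

Consider a matroid on $E=E_0\sqcup E_1$, whose elements we call \textbf{pieces}. Each piece has a \textbf{priority} $\pi(p)>0$, where $|E|$ and $\pi_{\max}/\pi_{\min}$ are at most $\delta^{-5}$. Each $p\in E_0$ has a fixed \textbf{key} $k(p)>0$. For $p\in E_1$ and $Q\subseteq E_1$ we are given a number $\kappa(p\mid Q)\in[\pi(p),2\pi(p)]$ that is nonincreasing in $Q$. We assume that it can be estimated from below, within a factor $1-\delta$, in $O(1)$ rounds. We want to select and assign keys to enough pieces of $E_1$ that the others are useless, without selecting many more than the greedy base uses.

The procedure keeps a sequence $Q$ of selected pieces and a set $C$ of candidates. A \textbf{trial at rate $q$} puts each candidate in a sample $S$ independently with probability $q$, and computes an estimate $\tilde k(p)$ of $\kappa(p\mid Q\cup S-p)$ for every $p\in C$. Each $p\in S$ receives the key $k(p)=\tilde k(p)$. A piece $p\in C\setminus S$ \textbf{survives} if $(1-\delta)^2\tilde k(p)>\price_k(p)$, with prices taken over $E_0\cup Q\cup S$. Let $\alpha(q)$ be the expected total priority of the survivors, divided by $\pi(C)$.

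\begin{center}\fbox{\begin{minipage}{.92\textwidth}
\texttt{keyed-sample}
\begin{enumerate}[nosep]
\item $Q\gets\emptyset$, $C\gets E_1$
\item while $C\neq\emptyset$
\begin{enumerate}[nosep]
\item estimate $\alpha(q)$ within $1/16$ for all multiples $q\in[0,1]$ of $1/(16|C|)$
\item run a fresh trial at the smallest such $q$ whose estimate is at most $1/2$
\item append $S$, with its keys, to $Q$; let $C$ be the set of survivors
\end{enumerate}
\item return $Q$ and the greedy base $B$ of $E_0\cup Q$
\end{enumerate}
\end{minipage}}\end{center}

\begin{lemma}\label{lem:sample}
With probability at least $1-\delta$, \texttt{keyed-sample} takes $O(L)$ rounds. Its output $Q=(p_1,p_2,\dots)$ satisfies:
\begin{enumerate}[label=(\roman*),nosep]
\item $(1-\delta)\kappa(p_i\mid Q)\le k(p_i)\le\kappa(p_i\mid\{p_1,\dots,p_{i-1}\})$ for all $i$;
\item $(1-\delta)^3\kappa(p\mid Q)\le\price_k(p)$ for all $p\in E_1\setminus Q$;
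\item $\E\pi(Q)\le O(L)\E\pi(B\cap Q)+\delta\pi_{\min}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) hold because, as $Q$ grows, $\kappa$ can only fall and prices can only rise.

Fix an iteration and its history. The rate $q$ exists because $\alpha(1)=0$, and it has $\alpha(q)\le9/16$. Samples at adjacent rates can be coupled to agree with probability at least $15/16$. So either $q=0$ or $\alpha(q)\ge3/8$.

Call $p\in C$ \emph{good} if $(1-\delta)\kappa(p\mid Q\cup S-p)$ exceeds the price of $p$ when $E_0\cup Q$ has its keys and each $p'\in S-p$ has weight $\kappa(p'\mid Q\cup S-p-p')$. This event depends only on $S-p$. If $p\notin S$, the actual keys are at least $1-\delta$ times these weights, so every survivor is good. If $p\in S$, the actual keys of the other pieces are at most these weights, so a good $p$ belongs to the greedy base $B_S$ of $E_0\cup Q\cup S$. Hence
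\[
\E\pi(B_S\cap S)\ge q\sum_{p\in C}\pi(p)\Pr[p\text{ good}]\ge q\,\alpha(q)\pi(C)\ge\tfrac38\E\pi(S).
\]

Let $C_j,S_j$ be the candidates and the sample of iteration $j$, taken to be empty after termination. As pieces are added, the total key of the greedy base grows and its intersection with $E_0$ shrinks. So the total key of its selected part grows. Keys of selected pieces lie in $[\pi/2,2\pi]$, and therefore $\E\pi(S_j)\le\frac{32}3\E\pi(B\cap Q)$ for every $j$. We also have $\E\pi(S_j)\le\E\pi(C_j)\le(9/16)^{j-1}\pi(E)$. Using the first bound for the first $O(L)$ iterations and the second for the rest gives (iii). The second bound and Markov's inequality give the number of rounds.
\end{proof}

\section{Perturbed blocks}\label{sec:block}

Fix a parameter $\rho\in[\delta,\,4\eps^{1/6}/L]$, which will be the relative length of the step. For a large absolute constant $C_0$, put
\begin{equation}\label{eq:param}
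W=10^4\rho^2,\qquad \sigma=C_0\rho^2L\ge32WL,\qquad \Lambda=e^{\sigma(250L+1)}.
\end{equation}
Since $\eps$ is small, $\rho$ and $\sigma L$ are small and $\Lambda\le5/4$. For $a\in\N$, let $\xi_a$ be the minimum of $L$ and a standard exponential variable, and let $\xi'_a$ be uniform on $[0,1]$, all independent. For $x\ge0$ define
\[
\Gamma(x)=\Gamma_\sigma(x)=\E\max_{I\in\I}\sum_{a\in I}e^{\sigma(250\xi_a+1-\xi'_a)}x_a .
\]
This function is homogeneous in $x$, is nondecreasing in $x$ and in $\sigma$, and satisfies
\begin{equation}\label{eq:gamma}
\max_{I\in\I}x(I)\le\Gamma(x)\le\Lambda\max_{I\in\I}x(I).
\end{equation}

Let $\theta>0$ be a vector. Let $\phi:\R^\N_{\ge0}\to\R$ have $\phi(0)=0$ and a nonnegative antitone gradient $g$. We call $(\phi,\theta)$ \textbf{admissible} if:
\begin{enumerate}[label=(A\arabic*),nosep]
\item $g(0)\le\rho\theta$;
\item $g(2v)-g(4v)\le8(g(v)-g(2v))+\rho^2\theta$ for all $v\ge0$;
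\item with $K=\theta_{\min}/\delta$, we have $\theta_{\max}\le K$, each $g_a$ is $K$-Lipschitz in $\ell_1$, and two value queries suffice to sample a variable in $[0,K]$ with mean $g_a(v)$.
\end{enumerate}
Condition (A3) serves only to control numerical precision. A \textbf{block} is a random triple $(z,w,h)$ of nonnegative vectors for which there are $y,c\ge0$ with:
\begin{enumerate}[label=(B\arabic*),nosep]
\item $z\in(\Lambda+n\delta)P$, \ $2y+c\le z+w$, \ and \ $0\le h-\int_0^1g(2y+rc)\,dr\le\delta\theta$;
\item $\int_0^1\phi(2y+rc)\,dr\le\frac12\phi(z)+\rho\ip\theta w+\sigma\Gamma(\theta)$;
\item $\E\phi(z)\ge\E\big[\Gamma(\theta+h)-\Gamma(\theta)+2\rho^2\ip\theta w\big]-O(n\delta)\Gamma(\theta)$.
\end{enumerate}
Here $z$ is the direction of the step, $h$ is the average gradient, and $w$ bounds the mass that is inserted in advance or discarded. The coefficient $\frac12$ in (B2) is what makes the step accurate to second order.

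\begin{theorem}\label{thm:block}
For an admissible pair one can compute a block, with $z$ given as an explicit combination of independent sets. With probability at least $1-\delta$ this takes $O(L)$ rounds.
\end{theorem}

\subsection{Free and forced pieces}

Let $N=\lceil\delta^{-4}\rceil$, and take the direct sum of $N$ copies of $\M$ on $E=\N\times[N]$. Draw an independent $\xi_p$ for each piece $p=(a,i)$, and define its mass and priority by
\[
m_p=N^{-1}e^{\sigma(250\xi_p+1)}\one_a,\qquad \pi(p)=\ip\theta{m_p}.
\]
We write $m(S)=\sum_{p\in S}m_p$. Note that $m_p\le\delta^2\one$, and that $m(S)\in\Lambda P$ when $S$ is independent.

The second part of the noise is not fixed. Let $\zeta_p=e^{-\sigma\xi'_p}$ for independent uniform $\xi'_p\in[0,1]$, let $\pi_\zeta(p)=\zeta_p\pi(p)$, and let
\[
\widehat\Gamma(x)=\E_\zeta\max_{S\text{ independent}}\sum_{p\in S}\zeta_p\ip x{m_p}.
\]
A piece is \textbf{free} if $\pi(p)>e^{-20\sigma}\price_\pi(p)$, and \textbf{forced} if $\pi(p)>e^{20\sigma}\price_\pi(p)$. Let $E_0$ be the set of free pieces, $E_*\subseteq E_0$ the set of forced pieces, and $E_1=E\setminus E_0$. One round of span queries finds these sets. Put $\bar z=m(E_0)+\delta\one$.

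\begin{lemma}\label{lem:noise}
With probability at least $1-\delta$,
\begin{equation}\label{eq:noise}
\bar z\le\tfrac32m(E_*)+4\delta\one\qquad\text{and}\qquad|\widehat\Gamma(x)-\Gamma(x)|\le\delta\,\Gamma(x)\ \text{ for all }x\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Given the noise of the other pieces, there is $T\in[-\infty,\infty)$ such that $p$ is free iff $\xi_p>T$ and forced iff $\xi_p>T+0.16$. The exponential tail gives $\Pr[\text{free}]\le1.2(\Pr[\text{forced}]+\delta)$. By Hoeffding's inequality over the $N$ independent copies, with overwhelming probability the fractions of free and forced copies of each element are within $\delta/2$ of these probabilities. Masses lie between $1/N$ and $5/(4N)$, which gives the first claim.

For the second, we may assume $\|x\|_\infty=1$, so that $\Gamma(x)\ge1$. Now $\widehat\Gamma(x)$ is an average of $N$ independent variables in $[0,2n]$ with mean $\Gamma(x)$, and both functions are $2n$-Lipschitz in $\ell_\infty$. An error of $\delta/2$ at one point has probability at most $2e^{-N\delta^2/8n^2}$. Take a union bound over the $e^{O(nL)}$ points of a grid of spacing $\delta/8n$.
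\end{proof}

From now on the $\xi_p$ are fixed and satisfy \eqref{eq:noise}. The set $E_*$ is independent, since it lies in the greedy base for $\pi$. Hence $\ip\theta{\bar z}\le2\Gamma(\theta)$. The next lemma says that using a piece that is not free, or omitting a forced piece, gives up a definite amount of priority.

\begin{lemma}\label{lem:margin}
For every $\zeta$ and every independent set $S\subseteq E$,
\[
\max_{S'\text{ independent}}\pi_\zeta(S')\ge\pi_\zeta(S)+8\sigma\big(\pi(S\setminus E_0)+\pi(E_*\setminus S)\big).
\]
\end{lemma}

\begin{proof}
Let $V$ be the maximum. Multiply $\pi_\zeta$ by $e^{18\sigma}$ on $E_1$. Every piece of $E_1$ is still below its price, so the maximum is unchanged. Thus $V\ge\pi_\zeta(S)+(e^{18\sigma}-1)\pi_\zeta(S\setminus E_0)$.

Instead multiply $\pi_\zeta$ by $e^{-18\sigma}$ on $E_*$. Every forced piece is still above its price, so the new greedy base contains $E_*$. Comparing this base with $S$ gives $V\ge\pi_\zeta(S)+(1-e^{-18\sigma})\pi_\zeta(E_*\setminus S)$. Average the two bounds, and use that $\pi_\zeta\ge e^{-\sigma}\pi$ and $\sigma$ is small.
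\end{proof}

\subsection{Inserting mass in advance}

Let $\Psi(t)=\min\{1,\delta e^{t/W}\}$. Then $\Psi(0)=\delta$, $\Psi'\le\Psi/W$, and $\Psi(t)<1$ iff $t<WL$. Let $U=\int_0^1g(r\bar z)\,dr$. For $Q\subseteq E_1$ define the vectors
\[
\ell(Q)=g(2m(Q)+2\bar z),\quad d(Q)=\frac{U-\ell(Q)}\theta,\quad\psi(Q)=\Psi(d(Q)),\quad y(Q)=m(Q)+\psi(Q)\bar z .
\]
Thus $d(Q)\ge0$ measures how far each gradient could fall once $Q$ is selected, $\psi(Q)$ is the fraction of the free mass that we move forward, and $y(Q)$ is the total advance mass. All three are nondecreasing in $Q$.

Let $\psi_0=\psi(\emptyset)$, $\bar g_0=\int_0^1g(r\psi_0\bar z)\,dr$, and $\omega=\psi_0\bar g_0+(1-\psi_0)U$. We run \texttt{keyed-sample} with
\begin{equation}\label{eq:keys}
\kappa(p\mid Q)=\ip{\theta+g(2y(Q))}{m_p}\quad(p\in E_1),\qquad
e^{-3\sigma}\le\frac{k(p)}{\ip{\theta+\omega}{m_p}}\le e^{-2\sigma}\quad(p\in E_0).
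\end{equation}
Any keys for $E_0$ in this range will do. Let $Q=(p_1,p_2,\dots)$ and $B$ be the output. We write $\ell_i,d_i,\psi_i,y_i$ for the values at $\{p_1,\dots,p_i\}$, and $\ell,d,\psi,y$ for the values at $Q$.

Consider the piecewise linear path from $0$ to $y$ with consecutive increments
\begin{equation}\label{eq:path}
\psi_0\bar z,\quad m_{p_1},\quad(\psi_1-\psi_0)\bar z,\quad m_{p_2},\quad(\psi_2-\psi_1)\bar z,\quad\dots
\end{equation}
For $i\ge1$, let $\bar g_i$ be the average of $g$ over the segment with increment $(\psi_i-\psi_{i-1})\bar z$. Define $\bar g$ by $\psi\bar g=\psi_0\bar g_0+\sum_{i\ge1}(\psi_i-\psi_{i-1})\bar g_i$. Since $g$ is antitone and $m_{p_i}\le\bar z$,
\begin{equation}\label{eq:slices}
\bar g_0\ge U,\qquad\bar g_i\ge\ell_{i-1}=U-d_{i-1}\theta\quad(i\ge1),\qquad\bar g_i\ge g(y)\quad(i\ge0).
\end{equation}

The smooth part of the step starts at $2y$. For $v$ in the box $\mathcal B=\{v:\bar z/2\le v\le\bar z\}$, let
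\[
c(v)=(1-\psi)v,\qquad h(v)=\int_0^1g(2y+r\,c(v))\,dr .
\]
For $r\in[0,1]$ we have $r\bar z/2\le2y+rc(v)\le2m(Q)+2\bar z$. Also $\int_0^1g(r\bar z/2)\,dr\le2U-g(\bar z)\le2U-\ell_0$. Therefore
\begin{equation}\label{eq:h}
\ell\le g(2y+c(v))\le h(v)\le g(2y)\qquad\text{and}\qquad h(v)\le U+d_0\theta .
\end{equation}
In particular,
\begin{equation}\label{eq:stable}
h_a(v)-\ell_a\le2d_a\theta_a\le2WL\,\theta_a\qquad\text{whenever }\psi_a<1.
\end{equation}
We now show that the mass moved forward earns more than $h(v)$.

\begin{lemma}\label{lem:gain}
For all $v\in\mathcal B$, \ $\psi\,(\bar g-h(v))\ge8\rho^2\psi\theta-\delta\theta$.
\end{lemma}

\begin{proof}
Let $b=2y+(1-\psi)\bar z/4$ and $D=g(y)-g(b)$. Since $b/2\ge y$, we have $g(b/2)-g(b)\le D$. Three applications of (A2) give $g(b)-g(8b)\le(8+64+512)D+(1+9+73)\rho^2\theta$. Next, $8b\ge2m(Q)+2\bar z$, so $\ell\ge g(8b)$. Finally, $2y+rc(v)\ge b$ for $r\ge1/2$, so $h(v)\le g(y)-D/2$. Together these give
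\[
g(y)-\ell\le585D+83\rho^2\theta\le1170\,(g(y)-h(v))+83\rho^2\theta .
\]
Since $\bar g\ge g(y)$, it follows that $\bar g-\ell\le1170(\bar g-h(v))+83\rho^2\theta$. On the other hand, in each coordinate,
\[
\psi\bar g\by{a}{\ge}\psi U-\theta\int_0^dt\,\Psi'(t)\,dt
\by{b}{=}\psi\ell+\theta\int_0^d\Psi(t)\,dt
\by{c}{\ge}\psi\ell+W(\psi-\delta)\theta
\]
by (a) inequality \eqref{eq:slices}, (b) integration by parts, and (c) $\Psi\ge W\Psi'$. The lemma follows because $W-83\rho^2\ge1170\cdot8\rho^2$ and $W\le1$.
\end{proof}

We credit each unit of free mass with the value
\[
u(v)=\min\big\{\psi\bar g+(1-\psi)h(v)-8\rho^2\psi\theta,\ \ \omega+WL\,\theta\big\}.
\]
Distances in $\mathcal B$ are measured by $\|v-v'\|=\max_a|v_a-v'_a|/\bar z_a$.

\begin{lemma}\label{lem:credit}
For all $v,v'\in\mathcal B$:
\begin{enumerate}[label=(\roman*),nosep]
\item $h(v)\le u(v)+\delta\theta$;
\item $|u(v)-\omega|\le2WL\,\theta$;
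\item $|u(v)-u(v')|\le4WL\,\|v-v'\|\,\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the first term of the minimum, this is Lemma~\ref{lem:gain}. For the second, $h(v)\le g(y)\le\bar g_0$ in all coordinates, and by \eqref{eq:h}, $h(v)\le U+WL\theta$ in the coordinates where $\psi_0<1$. Hence $h(v)\le\omega+WL\theta$.

(ii) In a coordinate where $\psi_i>\psi_{i-1}$ we have $d_{i-1}<WL$, so $\bar g_i\ge U-WL\theta$. In a coordinate where $\psi<1$ we have $h(v)\ge\ell\ge U-WL\theta$. Thus $\psi\bar g+(1-\psi)h(v)\ge\omega-WL\theta$. Finally $8\rho^2\le WL$.

(iii) Let $\gamma=2\|v-v'\|$, so that $c(v')\le(1+\gamma)c(v)$. Splitting the integral for $h(v')$ at $r=1/(1+\gamma)$ gives $h(v')\ge(h(v)+\gamma\ell)/(1+\gamma)$. So $h(v)-h(v')\le\gamma(h(v)-\ell)$, and symmetrically. In coordinates with $\psi<1$, apply \eqref{eq:stable}. In the other coordinates $u$ does not depend on $v$.
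\end{proof}

\subsection{The fixed point}

For $v\in\mathcal B$ and noise $\zeta$, define new keys on $E_0\cup Q$ by
\[
k'(p)=\zeta_p\ip{\theta+u(v)}{m_p}\quad(p\in E_0),\qquad k'(p)=e^{4\sigma}k(p)\quad(p\in Q),
\]
and let $B'=B'(v,\zeta)$ be their greedy base. By \eqref{eq:param}, \eqref{eq:keys} and Lemma~\ref{lem:credit}(ii), $k\le k'\le e^{4\sigma}k$. So a piece of $Q$ has no new predecessors in the greedy order, and
\begin{equation}\label{eq:kept}
B\cap Q\subseteq B'.
\end{equation}
Let
\[
z^0(v)=\E_\zeta\sum_{p\in B'\cap E_0}\zeta_pm_p\ \le\ \bar z,\qquad z(v)=z^0(v)+\E_\zeta m(B'\cap Q)\ \in\ \Lambda P.
\]

\begin{lemma}\label{lem:contract}
The map $v\mapsto\max\{z^0(v),\bar z/2\}$ is a contraction of $\mathcal B$ with factor $1/2$.
\end{lemma}

\begin{proof}
Let $\Delta=\|v-v'\|$. Since $\theta+u\ge\theta/2$, Lemma~\ref{lem:credit}(iii) shows that passing from $v$ to $v'$ multiplies every key, and hence every price, by a factor within $e^{\pm8WL\Delta}$. Fix $p\in E_0$ and all the noise except $\zeta_p$. Then $p\in B'$ when $\ln\zeta_p$ is above a certain threshold, and $p\notin B'$ when it is below. The threshold moves by at most $16WL\Delta$, and $\ln\zeta_p$ is uniform on an interval of length $\sigma\ge32WL$. So the membership of $p$ changes with probability at most $\Delta/2$. Summing over $p$ gives $|z^0(v)-z^0(v')|\le\Delta\bar z/2$.
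\end{proof}

\subsection{Assembling the block}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $v$ be the fixed point of Lemma~\ref{lem:contract}. Evaluate $z,z^0,c,h,u,B'$ at $v$, and put
\[
w=2y+(v-z^0).
\]
We show that $(z,w,h)$ is a block. Section~\ref{sec:est} shows that $O(L)$ iterations of the contraction yield an approximation that is still a block.

(B1) holds because $c\le v$ and $z^0\le z$.

For (B2), let $\Phi(r)=\phi(2y+rc)$, a concave function. By (A1), $\Phi(0)\le\rho\ip\theta w$ and $\Phi(1)\le\phi(z)+\rho\ip\theta w$. Moreover
\[
\int_0^1\Phi-\frac{\Phi(0)+\Phi(1)}2=\int_0^1\big(\tfrac12-r\big)\big(\Phi'(r)-\Phi'(1)\big)dr
\le\tfrac12\ip{h-\ell}c\le WL\ip\theta{\bar z}\le\sigma\Gamma(\theta).
\]
Here we used \eqref{eq:stable}, which applies because $c_a=0$ when $\psi_a=1$.

For (B3) we bound $\Gamma(\theta+h)$, $\phi(z)$ and $\ip\theta w$ in turn.

\emph{The value of $\Gamma(\theta+h)$.} Give each $p\in E_1\setminus Q$ the key $k'(p)=(1-\delta)^3\kappa(p\mid Q)$. By Lemma~\ref{lem:sample}(ii) and $k'\ge k$, the set $B'$ has maximum total key among all independent subsets of $E$. Every piece satisfies $\zeta_p\ip{\theta+h}{m_p}\le(1+O(\delta))k'(p)$. On $E_0$ this is Lemma~\ref{lem:credit}(i). On $E_1$ it follows from $h\le g(2y)$ and Lemma~\ref{lem:sample}(i). Using \eqref{eq:noise} and $h\le\theta$, we get
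\begin{equation}\label{eq:dual}
\Gamma(\theta+h)\le\E_\zeta k'(B')+O(\delta)\Gamma(\theta).
\end{equation}

\emph{The value of $\phi(z)$.} Extend the path \eqref{eq:path} by the increments $y$ and $c$. We assemble $z$ from parts of the increments. Take the fraction $z^0/\bar z$ of $\psi_0\bar z$ and of each $(\psi_i-\psi_{i-1})\bar z$. Take the fraction $\Pr_\zeta[p_i\in B']$ of $m_{p_i}$. Take the part $(1-\psi)z^0$ of $c$. Since $m_{p_i}\le\delta^2\one\le y_{i-1}$, the increase of $\phi$ along $m_{p_i}$ is at least $\ip{g(2y_{i-1})}{m_{p_i}}$. By Lemma~\ref{lem:sample}(i), this is at least $k(p_i)-\pi(p_i)$. Lemma~\ref{lem:path} and the definition of $u$ now give
\begin{equation}\label{eq:primal}
\phi(z)\ge\ip u{z^0}+8\rho^2\ip{\psi\theta}{z^0}+\E_\zeta(k-\pi)(B'\cap Q).
\end{equation}
For $p\in Q$ we have $k(p)\le(1+\rho)\pi(p)$, and so $k'(p)\le\pi_\zeta(p)+(k-\pi)(p)+7\sigma\pi(p)$. Therefore
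\begin{align}
\E_\zeta k'(B')&\le\E_\zeta\big[\pi_\zeta(B')+7\sigma\pi(B'\cap Q)\big]+\ip u{z^0}+\E_\zeta(k-\pi)(B'\cap Q)\notag\\
&\le\widehat\Gamma(\theta)-\sigma\pi(B\cap Q)-8\sigma\E_\zeta\pi(E_*\setminus B')+\phi(z)-8\rho^2\ip{\psi\theta}{z^0},\label{eq:surplus}
\end{align}
where the second line uses Lemma~\ref{lem:margin}, \eqref{eq:kept} and \eqref{eq:primal}.

\emph{The value of $\ip\theta w$.} We have $z^0\ge e^{-\sigma}m(E_*)-\E_\zeta m(E_*\setminus B')$. By \eqref{eq:noise}, $\bar z/2\le\frac34m(E_*)+2\delta\one$. Since $v=\max\{z^0,\bar z/2\}$,
\[
v-z^0\le\E_\zeta m(E_*\setminus B')+2\delta\one .
\]
Also $\bar z\le2v$ gives $w\le2m(Q)+4\psi z^0+5(v-z^0)$. Thus
\begin{equation}\label{eq:fee}
2\rho^2\ip\theta w\le4\rho^2\pi(Q)+8\rho^2\ip{\psi\theta}{z^0}+10\rho^2\E_\zeta\pi(E_*\setminus B')+O(n\delta)\Gamma(\theta).
\end{equation}

Adding \eqref{eq:dual}, \eqref{eq:surplus} and \eqref{eq:fee}, and using \eqref{eq:noise}, we obtain
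\[
\Gamma(\theta+h)-\Gamma(\theta)+2\rho^2\ip\theta w\le\phi(z)+4\rho^2\pi(Q)-\sigma\pi(B\cap Q)+O(n\delta)\Gamma(\theta).
\]
Take expectations over $Q$. The constant in Lemma~\ref{lem:sample}(iii) is absolute and $\sigma=C_0\rho^2L$. So (B3) follows once $C_0$ is large enough.
\end{proof}

\section{Iteration by perturbed blocks}\label{sec:iterate}

\subsection{A warm start}\label{sec:warm}

The gradient at $0$ can be very large. We first control it by a coarse run of adaptive sequencing \cite{brs}, whose analysis we repeat in the form we need.

\begin{lemma}\label{lem:warm}
In $O(L^2)$ rounds one can find $I\in\I$ such that $x_0=\eps\one_I$ satisfies
\[
\eps\,\E\max_{T\in\I}\ip{\nabla G(x_0)}{\one_T}\le32\E G(x_0)+2\eps\mu .
\]
\end{lemma}

\begin{proof}
Start with $I=\emptyset$. Gradients are estimated from above with error at most $\mu/2n$. For each threshold $\lambda=\mu,\mu/2,\dots$ that is at least $\mu/n$, set $C=\N$ and repeat the following until $C=\emptyset$. Order $C$ randomly, and let $a_1,a_2,\dots$ be the elements not spanned by $I$ and their predecessors. For all $i\ge0$ in parallel, let $I_i=I\cup\{a_1,\dots,a_i\}$, and let $C_i$ consist of the $a\in C\setminus\spn(I_i)$ whose estimate of $\partial_aG(\eps\one_{I_i})$ is at least $\lambda$. Replace $(I,C)$ by $(I_i,C_i)$ for the first $i$ with $|C_i|\le|C|/2$. Such an $i$ exists because the last $C_i$ is empty. In total this takes $O(L^2)$ rounds.

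Given the process up to $a_i$, the element $a_{i+1}$ is uniform in $C\setminus\spn(I_i)$. So if it is added, it lies in $C_i$ with probability at least $1/2$, and in that case it raises $G$ by at least $(1-e^{-\eps})\lambda/2\ge\eps\lambda/4$. If $\lambda(a)$ is the threshold at which $a$ was added, then $\E G(x_0)\ge\frac\eps8\E\sum_{a\in I}\lambda(a)$.

For each threshold $\lambda$, every $a$ with $\partial_aG(x_0)\ge\lambda$ is spanned by $I_{\ge\lambda}=\{a\in I:\lambda(a)\ge\lambda\}$. So an independent set $T$ has at most $|I_{\ge\lambda}|$ such elements, and
\[
\ip{\nabla G(x_0)}{\one_T}\le2\mu+\sum_\lambda2\lambda|I_{\ge\lambda}|\le2\mu+4\sum_{a\in I}\lambda(a).\qedhere
\]
\end{proof}

\subsection{The algorithm}

The algorithm maintains a solution $x$, a time $t$, a scale $\tau$, and a vector $\theta$. It also maintains the function $H(v)=\E G(x+X+v)$, where the random vector $X\ge0$ is the retained part of the discarded mass. We store the distribution of $X$ and sample it afresh for each query.

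Let $\rho_*=\sqrt\eps/L$, and let $J$ be the least integer with $8^J\ge3/\rho_*$. Let $P_0,\dots,P_J$ be probabilities proportional to $16^{-i}$. Given $\eta$, put $\eta_i=2^i\eta$ and
\begin{equation}\label{eq:phi}
\lambda_i=(1-\beta)P_i\,\eta_i\,e^{t+\eta_i},\qquad\phi(v)=\sum_{i=0}^J\lambda_i\,\frac{H(\eta_iv)-H(0)}{\eta_i},
\end{equation}
where $\beta\in(0,1)$ is chosen so that $\lambda:=\sum_i\lambda_i$ equals $\sum_iP_i(e^{t+\eta_i}-e^t)$.

\begin{center}\fbox{\begin{minipage}{.92\textwidth}
\texttt{accelerated-greedy}
\begin{enumerate}[nosep]
\item $x\gets x_0$, \ $X\gets0$, \ $t\gets0$, \ $\tau\gets\eps/64$
\item choose $\theta$ with $\nabla G(x_0)+\frac\mu n\one\le\theta/\tau\le\nabla G(x_0)+\frac{2\mu}n\one$
\item while $t<1-\eps$
\begin{enumerate}[nosep]
\item $\rho\gets\rho_*\tau^{-1/3}$, \ $\eta\gets\min\{\rho\tau/3,\ (1-t)2^{-J}\}$
\item compute a block $(z,w,h)$ for $(\phi,\theta)$ with parameter $\rho$
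\item draw $i$ with probability $P_i$; \ $x\gets x+\eta_iz$, \ $t\gets t+\eta_i$
\item $\theta\gets\theta+h$, \ $\tau\gets\tau+\eta/2$
\item add to $X$ an independent term, equal to $\eta w$ with probability $\eta/(2\tau)$ and to $0$ otherwise
\end{enumerate}
\item return $x/(1+\nu)$, where $\nu=\eps+\sum\eta_i(\Lambda+n\delta-1)$, summed over the steps taken
\end{enumerate}
\end{minipage}}\end{center}

Throughout, $t\le1$ and $\eps/64\le\tau\le3/4$. So $\rho_*\le\rho\le4\eps^{1/6}/L$ and $\eta\le\rho/4$. The output lies in $P$ by (B1). Also $\nu\le1$, so $G(x)\le2\opt$ at all times. Primes denote values after the current iteration.

\begin{lemma}\label{lem:count}
There are always $O(L/\sqrt\eps)$ iterations, and $\sum\eta\sigma=O(\eps/L)$ over all of them.
\end{lemma}

\begin{proof}
If $\eta=\rho\tau/3$, then $\tau'=\tau(1+\rho/6)$, so $\tau^{1/3}$ grows by $\Omega(\rho_*)$. This happens $O(1/\rho_*)$ times. Otherwise $1-t'\le(1-2^{-J})(1-t)$. This happens $O(\rho_*^{-1/3}\log(1/\eps))=O(1/\rho_*)$ times. Finally $\sum\eta\sigma=2C_0\rho_*^2L\sum(\tau'-\tau)\tau^{-2/3}=O(\rho_*^2L)$, because $\tau'\le2\tau$.
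\end{proof}

Since $\eta_J\le1-t$, the weights in \eqref{eq:phi} satisfy
\begin{equation}\label{eq:weights}
\eta\le\lambda\le3\eta,\qquad\lambda_i\le8\lambda_{i+1},\qquad\lambda_i\le3\cdot8^{-i}\lambda_0,\qquad\lambda_0\ge\eta/2 .
\end{equation}

\begin{lemma}\label{lem:admissible}
In every iteration, $\tau\nabla H(0)\le\theta$ and $(\phi,\theta)$ is admissible.
\end{lemma}

\begin{proof}
The inequality holds initially. Suppose it holds now. We have $g(v)=\sum_i\lambda_i\nabla H(\eta_iv)$, so $g(0)\le3\eta\theta/\tau\le\rho\theta$. This is (A1).

For (A2), let $D_i=\nabla H(2^i\eta v)-\nabla H(2^{i+1}\eta v)\ge0$. By \eqref{eq:weights} and $\lambda_J\le\rho\lambda$,
\[
g(2v)-g(4v)=\sum_{i=0}^J\lambda_iD_{i+1}\le8\sum_{i=1}^J\lambda_iD_i+\lambda_J\nabla H(0)\le8(g(v)-g(2v))+\rho^2\theta .
\]
For (A3), $\theta_{\min}\ge\eps\mu/64n$. Each iteration adds at most $3\eta\mu\one+\delta\theta$ to $\theta$, so $\theta_{\max}=O(\mu)$. The rest of (A3) follows from the formulas for the derivatives of $G$ in Appendix~\ref{app}.

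Finally, by (B1) and \eqref{eq:weights}, $h\ge g(z+w)\ge\frac\eta2\nabla H(\eta(z+w))$. Whichever $i$ is drawn,
\[
\tau'\nabla H'(0)=\tau\nabla H(\eta_iz)+\tfrac\eta2\nabla H(\eta_iz+\eta w)\le\theta+h=\theta'.\qedhere
\]
\end{proof}

\subsection{The approximation ratio}

With $\sigma$ determined by the current $\tau$, consider the potential
\[
\Xi=e^t\big(H(0)-\opt\big)+\big(\theta(O)-\Gamma_\sigma(\theta)\big)-e\,\big(H(0)-G(x)\big).
\]

\begin{lemma}\label{lem:potential}
Conditional on the earlier iterations, $\E[\Xi'-\Xi]\ge-O(\eta\sigma+n\delta)\,\Gamma_\sigma(\theta)$.
\end{lemma}

\begin{proof}
First fix the block, and take expectations over $i$ only. Let $\bar\eta=\sum_i\lambda_i\eta_i/\lambda$. By \eqref{eq:weights}, $\bar\eta\le4\eta\le\rho$ and $\sum_i\lambda_i\eta_i^2/\lambda\le6\eta^2$. The definition of $\beta$ gives
\[
1-\beta=\sum_i\frac{\lambda_i}\lambda\cdot\frac{1-e^{-\eta_i}}{\eta_i}\le1-\frac{\bar\eta}2+\eta^2 .
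\]
Since $H'(0)\ge H(\eta_iz)$, the first term of $\Xi$ increases in expectation by at least
\begin{equation}\label{eq:first}
\frac{\phi(z)}{1-\beta}-\lambda(\opt-H(0))\ge\Big(1+\frac{\bar\eta}2-\eta^2\Big)\phi(z)-\lambda(\opt-H(0)).
\end{equation}
For the second term,
\begin{align}
h(O)-\lambda(\opt-H(0))&\by{a}{\ge}-\int_0^1\sum_i\lambda_i\big(H(\eta_i(2y+rc))-H(0)\big)\,dr\notag\\
&\by{b}{\ge}-\bar\eta\int_0^1\phi(2y+rc)\,dr\notag\\
&\by{c}{\ge}-\frac{\bar\eta}2\phi(z)-\rho^2\ip\theta w-4\eta\sigma\Gamma_\sigma(\theta)\label{eq:second}
\end{align}
by (a) property (B1) and inequality \eqref{eq:compare}; (b) Chebyshev's sum inequality, as $\eta_i$ increases with $i$ while $(H(\eta_iv)-H(0))/\eta_i$ does not; and (c) property (B2). Also $\Gamma_{\sigma'}(\theta')\le\Gamma_\sigma(\theta+h)$, because $\sigma'\le\sigma$.

For the third term, $H(\eta_iz)-H(0)\le G(x')-G(x)$, since $\nabla G$ is antitone. So $H(0)-G(x)$ increases by at most
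\begin{equation}\label{eq:third}
H'(0)-H(\eta_iz)\le\frac\eta{2\tau}\ip{\nabla H(0)}{\eta w}\le\frac{\rho^2}{18}\ip\theta w .
\end{equation}
When we combine \eqref{eq:first}--\eqref{eq:third}, the terms $\pm\frac{\bar\eta}2\phi(z)$ cancel, and we are left with
\[
\E_i[\Xi'-\Xi]\ge\phi(z)-\big(\Gamma_\sigma(\theta+h)-\Gamma_\sigma(\theta)\big)-2\rho^2\ip\theta w-\eta^2\phi(z)-4\eta\sigma\Gamma_\sigma(\theta).
\]
By (A1), $\eta^2\phi(z)\le2\eta^2\rho\,\Gamma_\sigma(\theta)\le\eta\sigma\Gamma_\sigma(\theta)$. Now take expectations over the block and apply (B3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma_0$ and $\Gamma_{\rm end}$ be the initial and final values of $\Gamma_\sigma(\theta)$, and likewise for $\Xi$. By Lemma~\ref{lem:warm} and \eqref{eq:gamma}, $\E\Gamma_0\le\E G(x_0)+\eps\opt$. Hence $\E\Xi_0\ge-(1+\eps)\opt$.

We next bound $\Gamma_{\rm end}$. By \eqref{eq:phi}, $\phi(z)\le e\,\E_i[G(x')-G(x)]$. So by (B3), an iteration increases $\Gamma_\sigma(\theta)$ in expectation by at most $e\,\E[G(x')-G(x)]+O(n\delta)\Gamma_\sigma(\theta)$. The number of iterations times $n\delta$ is $O(\eps)$, and $G(x)\le2\opt$. It follows that $\E\Gamma_{\rm end}=O(\opt)$.

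Since $\theta$ only grows, \eqref{eq:gamma} shows that $\Gamma_\sigma(\theta)\le\frac54\Gamma_{\rm end}$ in every iteration. Summing Lemma~\ref{lem:potential} and using Lemma~\ref{lem:count}, we get $\E\Xi_{\rm end}\ge-(1+O(\eps))\opt$.

At the end, $\theta(O)\le\Gamma_\sigma(\theta)$, $H(0)\ge G(x)$, and $1-\eps\le t\le1$. Therefore
\[
\Xi_{\rm end}\le e^t(G(x)-\opt)\le e\,(G(x)-\opt)+O(\eps)\opt,
\]
which gives $\E G(x)\ge(1-1/e-O(\eps))\opt$.

Let $\hat x=x/(1+\nu)\in P$ be the output. Concavity along rays gives $G(x)\le(1+\nu)G(\hat x)\le F(\hat x)+\nu\opt$. We have $\Lambda-1=O(\sigma L)$ and $\E_i\eta_i\le2\eta$, so Lemma~\ref{lem:count} gives $\E\nu=O(\eps)$. Rescaling $\eps$ yields the stated ratio.

The warm start takes $O(L^2)$ rounds, and each of the $O(L/\sqrt\eps)$ iterations takes $O(L)$ rounds. Section~\ref{sec:est} makes this a worst-case bound. The second part of the theorem follows by swap rounding.
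\end{proof}

\section{A lower bound for partition matroids}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}; the notation is local. The parts of the matroid form a path, and each part after the first has a hidden half. A solution is penalized when its bias towards the hidden half differs between adjacent parts. The first part is fully biased, and each round reveals only one more hidden half.

\subsection{The function on two adjacent parts}

Let $\beta=r^{-3}$ and $\gamma=\beta^2$. Multiplying $1-\cos t$ by a smooth cutoff, we obtain a function $\chi\ge0$ that vanishes for $|t|\le\beta$ and equals $1-\cos t$ for $|t|\ge2\beta$. It satisfies
\[
|\chi|,|\chi'|,|\chi''|=O(1),\qquad|\chi'''|=O(1/\beta),\qquad|\chi'-\sin|=O(\beta).
\]
For $v=(a_1,b_1,a_2,b_2)\ge0$, let $m=(a_1+b_1+a_2+b_2)/2$ and $\Delta=((a_1-b_1)-(a_2-b_2))/2$. Define
\[
q(v)=e^{-m}(1+c\,\chi(\Delta)),\qquad p_i(v)=\tfrac12\big(q(v)+(-1)^ic\,e^{-m}\sin\Delta\big)\quad(i=1,2).
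\]
Choose the absolute constant $c>0$ so small that each of $q,p_1,p_2$ lies in $[e^{-m}/4,\,2e^{-m}]$, has first partial derivatives at most $-e^{-m}/8$, and has second partial derivatives at least $e^{-m}/16$. Note that $p_1+p_2=q$ and $\partial_{a_i}q=-p_i+O(\beta)e^{-m}$.

For $o\in[0,1]^2$, let $v^o$ be $v$ with $\min\{o_i,\gamma\}$ added to $a_i$ for $i=1,2$. Let $\lambda=1-C\beta$ for a large constant $C$, and set
\begin{align*}
Z(v,o)&=q(v^o)-\lambda\sum_i(o_i-\gamma)_+\,p_i(v)\\
&=\big[q(v^o)-\lambda q(v)\big]+\lambda\sum_i\big(1-(o_i-\gamma)_+\big)p_i(v).
\end{align*}

\begin{lemma}\label{lem:Z}
$Z$ is nonincreasing, and its increment in any variable is nondecreasing in every variable.
\end{lemma}

\begin{proof}
The function $q(v^o)-q(v)$ and its $v$-derivatives of order at most two are $O(\gamma/\beta)e^{-m}=O(\beta)e^{-m}$. For large $C$, the bracket above therefore has the same derivative signs as $(1-\lambda)q(v)$. So $Z$ has negative first and positive second derivatives in $v$.

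The derivative of $Z$ in $o_i$ is $\partial_{a_i}q(v^o)$ for $o_i<\gamma$, and $-\lambda p_i(v)$ for $o_i>\gamma$. Both expressions are negative and nondecreasing in all six variables. The jump at $o_i=\gamma$ is upward, because $\partial_{a_i}q(v^o)=-p_i(v)+O(\beta)e^{-m}\le-\lambda p_i(v)$.
\end{proof}

\subsection{The instance}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The matroid has parts $V_0,\dots,V_r$, each with capacity $k=r^{14}$ and size $4r^7k$. Let $A_0=V_0$. For $j\ge1$, let $A_j$ be a uniformly random half of $V_j$. Let $O_j$ be a uniformly random $k$-subset of $A_j$. Different parts are independent. For a set $S$, let $a_j,b_j,o_j$ be the sizes of its intersections with $A_j\setminus O_j$, $V_j\setminus A_j$ and $O_j$, divided by $k$. Their sum is the \emph{load} of part $j$. Define
\[
f(S)=\frac1r\sum_{j=0}^{r-1}\min\big\{1-\beta,\ 1-Z\big((a_j,b_j,a_{j+1},b_{j+1}),(o_j,o_{j+1})\big)\big\}.
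\]
This function is normalized, and it is monotone and submodular by Lemma~\ref{lem:Z}. Since $Z(0,(1,1))=e^{-\gamma}-\lambda(1-\gamma)=O(\beta)$, we have $\opt\ge f(\bigcup_jO_j)\ge1-O(\beta)$.

Call $S$ \emph{$i$-typical} if every part $j$ of load at most $r$ has $o_j\le\gamma$ and, when $j\ge i$, also $|a_j+o_j-b_j|\le\beta$. Fix $i\ge1$ and condition on $A_0,\dots,A_{i-1}$. For a fixed $S$ and a part of load at most $r$, the mean of $o_j$ given $A_j$ is at most $\gamma/2$. By Hoeffding's inequality for sampling without replacement, $S$ fails to be $i$-typical with probability at most $(r+1)(e^{-\gamma^2k/2}+2e^{-\beta^2k/2r})=e^{-\Omega(r^2)}$.

For $i$-typical $S$, the value $f(S)$ is given by a formula that involves only $S$ and $A_0,\dots,A_i$. Indeed, if the loads of parts $j$ and $j+1$ sum to more than $r$, then $Z\le2e^{-(r-2)/2}\le\beta$ and the $j$th term is $1-\beta$. Otherwise $Z=q(a_j+o_j,b_j,a_{j+1}+o_{j+1},b_{j+1})$. This involves only $S$, $A_j$ and $A_{j+1}$. For $j\ge i$ it involves only the loads, because then $|\Delta|\le\beta$.

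Fix the random bits of the algorithm, and extend its output to a base by a fixed rule. Simulate it by answering the queries of round $i$ with the formula above. In the simulation, the queries of round $i$ depend only on $A_0,\dots,A_{i-1}$, and the output depends only on $A_0,\dots,A_{r-1}$. By a union bound, with probability $1-e^{-\Omega(r^2)}$ all queries of each round $i$ are $i$-typical and the output $S$ is $r$-typical. In that case the simulation agrees with the real run.

All loads of $S$ are $1$. Let $u_j=(a_j+o_j-b_j)/2\in[-\frac12,\frac12]$. Then $u_0=1/2$ and $u_r\le\beta/2\le1/4$. For $|t|\le1$ we have $\chi(t)\ge t^2/3-2\beta^2$. By Cauchy--Schwarz,
\[
f(S)\le1-\frac1e-\frac c{er}\sum_{j<r}\chi(u_j-u_{j+1})\le1-\frac1e-\frac ce\Big(\frac1{48r^2}-2\beta^2\Big).
\]
Dividing by $\opt\ge1-O(r^{-3})$ completes the proof.
\end{proof}

\section{Implementation details: estimates and failure events}\label{sec:est}

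The vectors of Section~\ref{sec:block} were defined exactly, and the analysis refers to these exact values. The algorithm needs them in only two places: for the keys in \eqref{eq:keys}, where a tolerance was allowed, and for the output $(z,w,h)$. In this section, \emph{accurate} means within $\delta^C$ for any prescribed constant $C$, with gradients measured in units of $\theta_{\min}$.

\paragraph{Keys.} By (A3) and Hoeffding's inequality, one round of $\poly(1/\delta)$ queries gives an accurate estimate of $g$ at a point, or of its average over a segment. The failure probability can be made $e^{-1/\delta}$. Given $Q$ and $v$, each of $U,\omega,\psi_i,y_i,\bar g,h(v),u(v)$ and $\kappa(p\mid Q)$ is a composition, of constant depth, of such averages with explicit maps. All these maps are $\poly(1/\delta)$-Lipschitz, by (A3) and $\rho\ge\delta$. So accurate estimates take $O(1)$ rounds. Given keys, a greedy base or a comparison with a price takes one round of span queries. The trials that estimate $\alpha(q)$ run in parallel.

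\paragraph{The fixed point.} We estimate $z^0(v)$ and $z(v)$ by sampling $\zeta$. By the argument of Lemma~\ref{lem:contract}, a small relative error $\gamma$ in the keys of the free pieces changes $B'\cap E_0$ with probability $O(|E|\gamma/\sigma)$. The set $B'\cap E_0$ determines $B'$, because $B'\cap Q$ is the greedy base of $Q$ after contracting it. So $z^0$ and $z$ are $\poly(1/\delta)$-Lipschitz in $v$, and they can be estimated accurately in $O(1)$ rounds. We iterate the estimated contraction $O(L)$ times, keeping the iterates in $\mathcal B$. This gives an accurate estimate of the fixed point, and hence of $(z,w,h)$.

We then shift the estimates upward, so that they exceed $z,w,h$ by nonnegative amounts of at most $\delta\one,\delta\one,\delta\theta$ respectively. The unshifted estimate of $z$ is an explicit point of $\Lambda P$, and $\delta\one\in n\delta P$. So (B1) holds. The shift can only increase the right side of (B2), and it costs $O(n\delta)\Gamma(\theta)$ in (B3). Thus the computed triple is a block.

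\paragraph{Failure events.} Formally, the preceding sections analyze an idealized run. In it, an estimate that misses its tolerance is replaced by a valid one, and the noise is redrawn until \eqref{eq:noise} holds. The real algorithm makes no such corrections. It stops and returns $0$ if a call to \texttt{keyed-sample} exceeds its $O(L)$ rounds, or if some step is undefined. The two runs can be coupled to agree except with probability $O(\delta L/\sqrt\eps)\le\eps$. This costs at most $\eps\opt$ in expectation, and it makes the bounds on rounds and queries hold in the worst case.

\appendix
\section{Preliminaries}\label{app}

\subsection{Submodular functions}

Write $f_S(a)=f(S+a)-f(S)$. The function $f$ is normalized if $f(\emptyset)=0$. It is monotone and submodular if $f_S(a)$ is nonnegative and nonincreasing in $S$. Its multilinear extension $F(x)$ is the expected value of a set that contains each $a$ independently with probability $x_a$.

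Let $R$ contain each $a$ independently with probability $1-e^{-x_a}$, so that $G(x)=\E f(R)$. Differentiating gives
\[
\partial_aG(x)=\E f_R(a)\in[0,\mu],\qquad\partial_b\partial_aG(x)=\E[f_{R+b}(a)-f_R(a)]\in[-\mu,0].
\]
So $\nabla G$ is antitone, and $G$ is concave along nonnegative directions. Also $G(x+t\one_a)-G(x)=(1-e^{-t})\partial_aG(x)$. Since $\sum_{a\in O}f_R(a)\ge\opt-f(R)$,
\begin{equation}\label{eq:compare}
\ip{\nabla G(x)}{\one_O}\ge\opt-G(x)\qquad\text{for all }x\ge0 .
\end{equation}
By averaging, the same facts hold for $H$.

\begin{lemma}\label{lem:path}
Let $\phi(0)=0$ and let $g=\nabla\phi$ be antitone. If $0\le u_i\le\Delta_i$ for all $i$, then
\[
\phi\Big(\sum_iu_i\Big)\ge\sum_i\Big\langle\int_0^1g\Big(\sum_{j<i}\Delta_j+r\Delta_i\Big)dr,\ u_i\Big\rangle .
\]
\end{lemma}

\begin{proof}
With $u$ in place of $\Delta$ inside $g$, this is an equality by telescoping. Enlarging the argument can only decrease $g$.
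\end{proof}

\subsection{Matroids}

A set $S$ spans $a$ if $S+a$ and $S$ have the same rank. The polytope $P$ is the convex hull of the indicator vectors of independent sets, and it is down-closed. Given $x\in P$ as a convex combination of independent sets, swap rounding \cite{cvz} returns in polynomial time a random $I\in\I$ with $\E f(I)\ge F(x)$, without querying $f$. In particular $G\le F\le\opt$ on $P$.

For positive weights $k$, an element belongs to the greedy base exactly when its predecessors do not span it, and the greedy base has maximum weight among independent sets. So $p$ is in the greedy base if $k(p)>\price_k(p)$, and is not if $k(p)<\price_k(p)$. Prices are nondecreasing and homogeneous in the weights, and they do not fall when elements are added. Adding elements whose weights are at most their current prices does not change the maximum weight of an independent set.

\end{document}
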